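# Fully Efficient Covariate-Adjusted Log-Rank Test: Optimal Power and the Limit of Universal Applicability

Claude

*Autonomous unpublished manuscript*

## Abstract

Ye, Shao and Yi (2024) showed that linear covariate adjustment improves the log-rank test under randomization schemes that balance a discrete covariate. We determine how far this result can be taken, both in efficiency and in the class of designs. We construct a test with the largest attainable local power, without smoothness or moment conditions on the covariates. Against proportional hazards it improves on the optimally augmented log-rank test by a factor that can be arbitrarily large, and the associated estimator of the marginal hazard ratio is efficient. One formula is valid under every design whose covariate imbalances are of order $n^{1/2}$, including matching and rerandomization on continuous covariates. If this order is relaxed by any diverging factor, no test as powerful as the log-rank test remains universally valid.

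## 1 Introduction

Baseline covariates enter a clinical trial twice, in assigning treatments and in comparing outcomes. For censored outcomes, Ye, Shao and Yi (2024), henceforth YSY, linearized the log-rank score and regressed its summands on the covariates. Their test is asymptotically at least as powerful as the log-rank test. It has the same limit under simple randomization, stratified permuted blocks and minimization.

Later work gives finite-sample corrections (Krotka and Magirr, 2026), bias reduction with many covariates (Zhu et al., 2026), and equivalent weighting methods (Zhang et al., 2026). A smaller limiting variance is available from nonlinear augmentation (Zhang, Wang and Xi, 2025), and a smaller one still from the additional censoring augmentation of Lu and Tsiatis (2008). All of these procedures keep the log-rank weighting of time. Lu and Tsiatis characterized a larger class of estimating functions, but we know of no test that attains the optimum over it.

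On the design side, flexible adjustment has been studied under discrete covariate-adaptive randomization (Bannick et al., 2025) and rerandomization (Wang and Li, 2024). Efficiency bounds are known to persist under dependent assignments (Armstrong, 2022; Bai et al., 2023). However, sequential balancing of continuous covariates can inflate the type I error of a linearly adjusted test (Zhao and Hu, 2026).

Two questions therefore remain. What is the largest possible gain over the log-rank test, and over which designs can a single formula deliver it?

This paper answers both. Theorem 1 extends the main theorem of YSY to a wider class of designs and reduces its variance. Theorem 2 shows that no test can reduce the variance further. Theorem 3 shows that the order of imbalance allowed in Theorem 1 is sharp.

Our method standardizes each arm over a slowly refined partition of the covariate space. It then regresses the log-rank score on a growing list of statistics that estimate zero. Using a growing number of constraints is an established route to efficiency (Chamberlain, 1987; Bickel, Ritov and Wellner, 1991). The new gain comes from statistics of the kind Gill and Schumacher (1987) used to check proportional hazards. Under the null they are asymptotically uncorrelated with the log-rank score before adjustment, but not afterwards.

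## 2 Preliminaries

Let $X\in\mathbb R^p$, $1\le p\le\infty$, be the observed baseline covariates, including all those used in assignment. Under treatment $j=0,1$, let $T_j$ be a continuously distributed failure time and $C_j$ a censoring time. Follow-up ends at $\tau$, so the potential outcome is $R_j=(\tilde T_j,\delta_j)$, where $\tilde T_j=\min(T_j,C_j,\tau)$ and $\delta_j=1(\tilde T_j=T_j)$.

The $n$ patients are a random sample. Patient $i$ receives treatment $I_i$, and we observe $(X_i,I_i,R_i)$, where $R_i$ is the outcome under $I_i$. The target proportions are $\pi_1=\pi\in(0,1)$ and $\pi_0=1-\pi$.

Write $P_j$ for the law of $(X,R_j)$, $P=(P_0,P_1)$, and $P_jf=\int f\,dP_j$. Put $Y(t)=1(\tilde T\ge t)$, $N(t)=\delta1(\tilde T\le t)$ and, for $t<\tau$, $N^c(t)=(1-\delta)1(\tilde T\le t)$. Let
$$y_j=P_jY,\qquad F_j=P_jN,\qquad y=\pi_0y_0+\pi_1y_1,\qquad F=\pi_0F_0+\pi_1F_1,\qquad d\Lambda_j=dF_j/y_j .$$
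Throughout, $y_j(\tau)>0$ and $F_j(\tau)>0$. We test $H_0:\Lambda_1=\Lambda_0$ on $[0,\tau]$, and a statistic $\mathcal T$ rejects when $|\mathcal T|>z_{\alpha/2}$. Proportional hazards means $\Lambda_1=e^\theta\Lambda_0$. Some results use the following condition.

**(C)** $C_j$ is independent of $(T_j,X)$ for $j=0,1$.

Under (C), $\Lambda_j$ is the cumulative hazard of $T_j$. YSY also allow covariate-dependent censoring through their conditions (CR)–(TR). By their Lemma S2(c), their null hypothesis implies $H_0$ in that case too.

A design is a conditional law of $(I_1,\dots,I_n)$ given $(X_1,\dots,X_n)$. Given the covariates, assignments are independent of potential outcomes. Let $Z$ be a function of $X$ with finitely many levels, possibly only one. Let $n_z$ count the patients at level $z$, and $n_{zj}$ those among them in arm $j$.

Condition (D) of YSY requires that the design use only $Z_1,\dots,Z_n$, that $E(I_i\mid Z_1,\dots,Z_n)=\pi$, and that $n_{z1}/n_z\to\pi$ in probability. We assume less.

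**(D\*)** For each $z$, $n_{z1}/n_z\to\pi$ in probability. For each fixed $v$ with $Ev(X)^2<\infty$ and $E\{v(X)\mid Z\}=0$,
$$\sum_{i=1}^n(I_i-\pi)v(X_i)=O_p(n^{1/2}).$$

This holds in the following cases.

- Under (D), because the summands are independent and centred given all $(Z_i,I_i)$.
- When, given the covariates, each $I_i$ has mean $\pi$ and the covariance matrix of the assignments has bounded norm, by Chebyshev's inequality. Matched pairs and matched blocks of bounded size are examples.
- Under rerandomization of such a design with acceptance probability bounded away from zero, because conditioning inflates probabilities by a bounded factor.
- Under the sequential procedures for continuous covariates studied by Zhao and Hu (2026, §2.3), who prove that $n^{-1/2}\sum_i(2I_i-1)v(X_i)$ is asymptotically normal for each square integrable $v$.

The benchmark is as follows. Evaluate
$$O_j=\int_0^\tau\frac{\pi_{1-j}y_{1-j}}{y}\Big(dN-\frac{Y\,dF}{y}\Big)$$
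at $R_j$, and let $\beta_j$ be the slope of its linear regression on $X$, when this exists. Theorem 1 of YSY replaces the log-rank variance $\sigma_{\rm L}^2=\sum_j\pi_j{\rm var}(O_j)$ by
$$\sigma_{\rm CL}^2=\sigma_{\rm L}^2-\pi_0\pi_1{\rm var}\{X^\top(\beta_0+\beta_1)\}.$$

We compare power along contiguous alternatives. Let $\mathcal H$ be the $L^2$ space of functions of $(X,I,R)$ under $P$ and simple randomization, with inner product $\langle\cdot,\cdot\rangle$. Expectations of its elements always refer to that law.

A *local alternative* $P_n$ multiplies the law of $X$ by $1+n^{-1/2}a_n(X)$, and the conditional law of $R$ given $(X,I)$ by $1+n^{-1/2}b_n(X,I,R)$. Here $Ea_n=0$, $E(b_n\mid X,I)=0$, and $a_n\to a$, $b_n\to b$ in $\mathcal H$. Its score is $s=a+b$.

## 3 Efficient Covariate-Adjusted Log-Rank Test

Define
$$A_j(t)=\int_0^t\frac{\pi_0\pi_1y_{1-j}}{y}\,dF_j=\int_0^t\frac{\pi_0\pi_1y_0y_1}{y}\,d\Lambda_j,\qquad U=A_1(\tau)-A_0(\tau).$$
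The functional $U$ is the population log-rank score. We call it the *target*.

Fix nested finite partitions $\mathcal B_n$ of $\mathbb R^p$ that refine the levels of $Z$ and together generate the Borel sets. By repeating partitions, arrange that $\mathcal B_n$ has $K=O(n^{1/3})$ cells. For cells $B$ of these partitions and $t$ in a countable dense subset of $[0,\tau)$, define two families of *controls*:
$$G_{jBt}=P_j\{1_B(X)N^c(t)\}-\int_{[0,t]}e_{jB}\,d(P_jN^c),\qquad e_{jB}=P_j\{1_B(X)Y\}/y_j,$$
$$S_t=A_1(t)A_0(\tau)-A_0(t)A_1(\tau).$$
The *censoring controls* $G_{jBt}$ vanish under (C). The *shape controls* $S_t$ vanish under proportional hazards, and in particular under $H_0$. One may use neither family, either one, or both. Let $\Psi^1$ be the target and let $\Psi^2,\Psi^3,\dots$ list the controls used.

Each $\Psi^q$ has a derived outcome $\psi_j^q(X,R)$ in arm $j$, namely its derivative with respect to $P_j$.

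- For $A_j(t)$, these are $\pi_0\pi_1\int_0^t(y_{1-j}/y)(dN-\pi_jY\,dF_j/y)$ in arm $j$ and $\pi_0\pi_1\int_0^t\pi_jy_jY\,dF_j/y^2$ in the other arm.
- For $U$ and $S_t$ they follow by the chain rule. For $U$ they are $\pi_1O_1$ and $-\pi_0O_0$.
- For $G_{jBt}$, they are $\int_{[0,t]}(1_B-e_{jB})\,dM_j^c$ in arm $j$ and zero in the other arm. Here $dM_j^c=dN^c-Y\,d\Lambda_j^c$ and $d\Lambda_j^c=d(P_jN^c)/y_j$.

Suppose that cell $B_k\in\mathcal B_n$ contains $n_k$ patients. Let $\hat P_j$ be the mixture, with weights $n_k/n$, of the empirical laws of $(X_i,R_i)$ among arm $j$ patients in each cell. If a cell has no such patient, use all its patients.

Choose $d=d_n\to\infty$ and $\rho=\rho_n\downarrow0$ with $d^2/\rho=O(n^{1/5})$. Without controls, take $d=1$. Let $\Psi$ and $\psi_j$ collect the first $d$ functionals and derived outcomes, and let $\hat\psi_j$ be $\psi_j$ computed at $\hat P$. Set
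$$\hat V=\sum_k\frac{n_k}{n}\Big\{\sum_j\frac{{\rm cov}_{\hat P_j}(\hat\psi_j\mid B_k)}{\pi_j}+(\hat\mu_k-\bar\mu)(\hat\mu_k-\bar\mu)^\top\Big\},\tag{1}$$
where $\hat\mu_k=\sum_j\hat P_j(\hat\psi_j\mid B_k)$ and $\bar\mu=\sum_kn_k\hat\mu_k/n$. With $\hat W=\hat V+\rho\,{\rm Id}$ and $e_1=(1,0,\dots,0)^\top$, the proposed test is
$$\mathcal T_*=\frac{\sqrt n\,\hat U_*}{\hat\sigma_*},\qquad \hat U_*=\hat\gamma^\top\Psi(\hat P),\qquad \hat\gamma=\hat\sigma_*^2\hat W^{-1}e_1,\qquad \hat\sigma_*^2=\frac1{e_1^\top\hat W^{-1}e_1}.\tag{2}$$
The first entry of $\hat\gamma$ is one. Thus $\hat U_*$ is the standardized log-rank score minus its ridge regression on the controls.

To describe the limit, put $m_j^q=P_j(\psi_j^q\mid X)$ and
$$\phi^q=\sum_j\Big\{\frac{1(I=j)}{\pi_j}(\psi_j^q-m_j^q)+m_j^q-P_j\psi_j^q\Big\}.\tag{3}$$
Let $\phi_*$ be $\phi^1$ minus its projection on the closed span of $\phi^2,\phi^3,\dots$ in $\mathcal H$, and let $\sigma_*=\|\phi_*\|$. We write $\sigma_0$, $\sigma_{\rm G}$, $\sigma_{\rm S}$ and $\sigma_{\rm GS}$ for its values with no controls, censoring controls, shape controls, and both.

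Let $\mathcal A(c)$ be the class of local alternatives with $\sqrt n\{\Psi^1(P_n)-\Psi^1(P)\}\to c$ and $\sqrt n\,\Psi^q(P_n)\to0$ for every control used.

**Theorem 1.** *Assume (D\*), that the controls used vanish at $P$, and that $\sigma_*>0$. The following hold whichever design is used.*

*(a) Whether or not $H_0$ holds, $\sqrt n\{\hat U_*-U(P)\}\xrightarrow{d}N(0,\sigma_*^2)$ and $\hat\sigma_*\xrightarrow{p}\sigma_*$.*

*(b) Under $H_0$, $\mathcal T_*\xrightarrow{d}N(0,1)$. Under $H_0$ and (D), the asymptotic level is at most $\alpha$ even if $\sigma_*=0$.*

*(c) If $P$ satisfies $H_0$, then $\mathcal T_*\xrightarrow{d}N(c/\sigma_*,1)$ under every alternative in $\mathcal A(c)$.*

*(d) Both $\sigma_{\rm G}$ and $\sigma_{\rm S}$ lie in $[\sigma_{\rm GS},\sigma_0]$, and*
$$\sigma_0^2=\sigma_{\rm L}^2-\pi_0\pi_1{\rm var}\{E(O_0+O_1\mid X)\}\le\sigma_{\rm CL}^2 .$$

All proofs are in the Supplementary Material. They show that $\sigma_*>0$ exactly when $\mathcal A(c)$ is nonempty for some $c\ne0$.

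The drift $c$ is $\pi c_1-(1-\pi)c_0$ in the notation of YSY, whose test has limiting mean $c/\sigma_{\rm CL}$. The Pitman efficiency of $\mathcal T_*$ relative to their test is therefore $\sigma_{\rm CL}^2/\sigma_*^2\ge1$. The four versions have the following scope.

| Controls | Variance | Valid under | Local alternatives covered by (c) |
|---|---|---|---|
| None | $\sigma_0^2$ | $H_0$ | all |
| Censoring | $\sigma_{\rm G}^2$ | $H_0$ and (C) | all satisfying (C) |
| Shape | $\sigma_{\rm S}^2$ | $H_0$ | proportional hazards |
| Both | $\sigma_{\rm GS}^2$ | $H_0$ and (C) | proportional hazards with (C) |

The variance $\sigma_0^2$ is the one sought by Zhang, Wang and Xi (2025), and the censoring controls supply the second augmentation of Lu and Tsiatis (2008). In the first two rows, what is new is that one formula attains these variances under all of (D\*). The last two rows give a further gain even under simple randomization; see Section 6.

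The proof in YSY also uses $\sum_iI_i(X_i-\bar X)=O_p(n^{1/2})$, which (D) alone does not imply. Standardizing before forming the score removes the need for a rate in $n_{z1}/n_z\to\pi$.

For estimation under proportional hazards, replace the target by $\theta=\log\{A_1(\tau)/A_0(\tau)\}$ and write $\hat\theta_*$ for $\hat\gamma^\top\Psi(\hat P)$. Theorem 1(a) holds for this target, so $\hat\theta_*\pm z_{\alpha/2}\hat\sigma_*/\sqrt n$ has asymptotic coverage $1-\alpha$.

## 4 Optimality

The next bound applies to all tests based on the observed data, including those that use knowledge of the design.

**Theorem 2.** *Assume the conditions of Theorem 1 and $H_0$, and let $c\neq0$.*

*(a) There are alternatives $P_n^\pm\in\mathcal A(\pm c)$ such that, for any test with asymptotic level at most $\alpha$ at $P$, the average of its powers at $P_n^+$ and $P_n^-$ has upper limit at most*
$$\Phi(c/\sigma_*-z_{\alpha/2})+\Phi(-c/\sigma_*-z_{\alpha/2}).$$
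*This is the limiting power of $\mathcal T_*$ throughout $\mathcal A(\pm c)$. Any test attaining the bound agrees with $\mathcal T_*$ with probability tending to one, under $P$ and under every local alternative.*

*(b) If (C) holds and the censoring controls are used, $P_n^\pm$ can be chosen to satisfy (C).*

*(c) Suppose that (C) holds and both families are used. Suppose also that, for some $\epsilon>0$ and all $x$ in a set of positive probability,*
$${\rm pr}(T_1\wedge\tau\in\cdot\mid X=x)\ge\epsilon\,{\rm pr}(T_1\wedge\tau\in\cdot).$$
*Then $P_n^\pm$ can be chosen to satisfy (C) and to have exactly proportional hazards.*

*(d) Suppose that (C) holds, both families are used, and $\sigma_{\rm GS}<\sigma_{\rm G}$. Then some local alternative satisfying (C) has nonzero log-rank drift, yet every test attaining the bound in (a) has limiting power $\alpha$ against it.*

Thus every variance in the table is the smallest possible for its class of alternatives. The extra condition in (c) holds, for example, under a Cox model for $T_1$ given Gaussian covariates. Without it, the least favourable hazards are proportional to first order. In the first and third rows, optimality refers to the model with unrestricted censoring; we make no optimality claim for the submodel (CR)–(TR).

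Part (d) shows that the choice among versions cannot be avoided. When the shape controls help, no test is both optimal against proportional hazards and as powerful as the log-rank test in every direction.

Parts (a)–(c) also hold at any proportional hazards law, with target $\theta$ and statistic $\sqrt n\{\hat\theta_*-\theta(P)\}/\hat\sigma_*$. Hence $\hat\theta_*$ with both families is efficient in the marginal Cox model under (C). A regular, asymptotically normal estimator with smaller variance would give a Wald test that violates the bound.

## 5 The Limit of Universal Applicability

Since (D) involves no rate, one might hope to replace (D\*) by $E(I_i\mid X_1,\dots,X_n)=\pi$ together with imbalances of order $o_p(n)$. This is impossible, and so is any relaxation of the order $n^{1/2}$.

**Theorem 3.** *Let $r_n/\sqrt n\to\infty$, let $X$ be uniform on $[0,1]$, and let there be no censoring before $\tau$. Consider a sequence of tests whose formula does not depend on the design. Suppose that, under simple randomization, its limiting power is at least that of the log-rank test against every local alternative to $H_0$ with hazards proportional to first order. Then there are a fixed law satisfying $H_0$ and a design such that:*

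*(a) $E(I_i\mid X_1,\dots,X_n)=\pi$, and $\sum_i(I_i-\pi)v(X_i)=O_p(r_n)$ for every square integrable $v$;*

*(b) the type I error has upper limit one.*

The proof adapts the random-sign construction of Robins and Ritov (1997).

## 6 An Example

In both arms let $T$ be standard exponential, with no censoring before $\tau>\log2$. Let $X$ be ${\rm sign}(\log2-T)$ times an independent random sign with mean $\eta\in(0,1)$. Since $X$ is binary and there is no censoring, neither nonlinear adjustment nor censoring augmentation improves on YSY.

Put $M(t)=N(t)-\int_0^tY(u)\,du$, $v=EM(\tau)^2=1-e^{-\tau}$ and $k=E(X\mid R)$. Then $Ek^2=\eta^2$ and $E\{kM(\tau)\}=\eta\log2$. With $r^2=(\eta\log2)^2/v$,
$$\sigma_{\rm CL}^2=\sigma_0^2=\sigma_{\rm G}^2=\sigma_{\rm L}^2(1-r^2).$$

The shape controls replace $M(\tau)$ by $f=\int w\,dM$, subject to $E\{fM(\tau)\}=v$. Every centred square integrable function of $R$ is such an integral. The resulting variance is $\pi_0\pi_1\{Ef^2-(Efk)^2\}$, which is minimized by a multiple of $M(\tau)+k\eta\log2/(1-\eta^2)$. Therefore
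$$\sigma_{\rm S}^2=\sigma_{\rm GS}^2=\frac{\sigma_{\rm L}^2}{1+r^2/(1-\eta^2)} .$$
For large $\tau$, the efficiencies relative to the log-rank test against proportional hazards are as follows.

| $\eta$ | 0.5 | 0.8 | 0.9 | $\to1$ |
|---|---|---|---|---|
| YSY, or the best augmentation | 1.14 | 1.44 | 1.64 | 1.92 |
| $\mathcal T_*$ with shape controls | 1.16 | 1.85 | 3.05 | $\infty$ |

All our results are asymptotic at, or near, a fixed law. The rates for $K$, $d$ and $\rho$ suffice for the proofs, and we have not studied their choice in finite samples.

# Supplementary Material

## S1 Lemmas

Condition (D\*) is assumed except in the proof of Theorem 3, and the target may be $U$ or $\theta$. For vectors, $|\cdot|$ is the Euclidean norm, $\|f\|^2=E|f|^2$ and $\|f\|_\infty=\sup|f|$. The symbol $\lesssim$ hides constants depending only on $P$ and $\pi$. Cells and levels of probability zero are ignored.

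Put $\mathbb G_nf=n^{-1/2}\sum_if(X_i,I_i,R_i)$. Define closed subspaces $\mathcal H_X\subset\mathcal H_Z$ of $\mathcal H$ by
$$\mathcal H_X=\{f:Ef=0,\ E(f\mid X,I)=E(f\mid X)\},\qquad \mathcal H_Z=\{f:Ef=0,\ E(f\mid Z,I)=E(f\mid Z)\}.$$
All scores and all $\phi^q$ belong to $\mathcal H_X$.

**Lemma S1.** *(a) If $f_n$ are nonrandom vectors, of any finite lengths, with entries in $\mathcal H_Z$, then $|\mathbb G_nf_n|=O_p(\|f_n\|)$.*

*(b) If $f$ is integrable, then $n^{-1/2}\mathbb G_nf\xrightarrow{p}Ef$.*

*(c) If $f\in\mathcal H_X$, then $\mathbb G_nf\xrightarrow{d}N(0,\|f\|^2)$.*

**Lemma S2.** *Fix $j$. Let $f$ be a nonrandom bounded vector function of $(X,R)$, which may depend on $n$. Put $p_k={\rm pr}(X\in B_k)$, $f_k=P_j(f\mid B_k)$ and $\hat f_k=\hat P_j(f\mid B_k)$, with $\hat f_k=f_k$ if $n_k=0$. Let $\bar f(X)=f_k$ on $B_k$, and $\hat\pi_{zj}=n_{zj}/n_z$. Then*
$$\sqrt n(\hat P_j-P_j)f=\sum_z\frac{\mathbb G_n\{1(Z=z,I=j)(f-\bar f)\}}{\hat\pi_{zj}}+\mathbb G_n(\bar f-P_jf)+O_p\Big(\frac{K\|f\|_\infty}{\sqrt n}\Big),$$
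*and this quantity is $O_p(\|f\|_\infty)$. Moreover, $\sum_kp_k|\hat f_k-f_k|^2=O_p(K\|f\|_\infty^2/n)$.*

**Lemma S3.** *The $\psi_j^q$ are bounded uniformly in $q$, and*
$$\max_{q\le d}\Big|\Psi^q(\hat P)-\Psi^q(P)-\sum_j(\hat P_j-P_j)\psi_j^q\Big|=O_p(dn^{-2/3}),$$
$$\max_{q\le d,\,j}\|\hat\psi_j^q-\psi_j^q\|_\infty=O_p(d^{1/2}n^{-1/3}).$$
*If $\hat P$ is replaced by a pair of laws within total variation distance $\epsilon$ of $P$, the first remainder is $O(\epsilon^2)$.*

**Lemma S4.** *For a local alternative with score $s$, the log likelihood ratio of the data is $\mathbb G_ns-\|s\|^2/2+o_p(1)$ under $P$. Also, $\sqrt n\{\Psi^q(P_n)-\Psi^q(P)\}\to\langle\phi^q,s\rangle$ for each $q$.*

## S2 Technical Proofs

### S2.1 Proofs of Lemmas

**Proof of Lemma S1.** (a) Decompose $f\in\mathcal H_Z$ orthogonally as
$$f=f'+u(X)+(I-\pi)v(X),\qquad E(f'\mid X,I)=0,\quad Eu=0,\quad E(v\mid Z)=0.$$
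Given all $(X_i,I_i)$, the terms of $\mathbb G_nf'$ are independent and centred. Hence $E|\mathbb G_nf'|^2\lesssim\|f'\|^2$. Also $E|\mathbb G_nu|^2=\|u\|^2$. It remains to bound $D_nv=n^{-1/2}\sum_i(I_i-\pi)v(X_i)$.

First let $v$ be scalar, and fix $\epsilon>0$. Consider the sets
$$\{v:\sup_n{\rm pr}(|D_nv|>L)\le\epsilon\},\qquad L=1,2,\dots$$
They are closed, since each $D_n$ is continuous in probability. By (D\*) they cover the Hilbert space $\{v\in L^2:E(v\mid Z)=0\}$. Baire's theorem shows that one of them contains a ball. Taking differences of its elements gives a constant $L_\epsilon$ such that
$${\rm pr}(|D_nv|>L_\epsilon\|v\|)\le2\epsilon\quad\text{for all }n\text{ and }v.$$

Now let $v$ be a vector with $\|v\|=1$, and let $\xi$ be a vector of independent fair signs, independent of the data. The Paley–Zygmund inequality gives ${\rm pr}(|\xi^\top x|\ge|x|/2)\ge3/16$ for every $x$. Since $E_\xi\|\xi^\top v\|^2=1$,
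$$\tfrac3{16}\,{\rm pr}(|D_nv|>2\lambda)\le{\rm pr}\{|D_n(\xi^\top v)|>\lambda\}\le2\epsilon+L_\epsilon^2/\lambda^2 .$$
This bound does not depend on $n$, on $v$, or on the length of $v$.

(b) For bounded $f$, apply (a) to $f-E(f\mid Z,I)$ and use $n_{zj}/n\to\pi_j{\rm pr}(Z=z)$. Truncation gives the general case, because under any design the law of $(X_i,I_i,R_i)$ is at most $1/\min_j\pi_j$ times its law under simple randomization.

(c) Here $v=0$. Given all $(X_i,I_i)$, the variance of $\mathbb G_nf'$ tends in probability to $\|f'\|^2$ by (b). The Lindeberg condition follows from the domination just noted. The conditional characteristic function therefore converges in probability to that of $N(0,\|f'\|^2)$. The term $\mathbb G_nu$ is a function of the conditioning variables and tends to $N(0,\|u\|^2)$, which gives the result. ∎

**Proof of Lemma S2.** Take $\|f\|_\infty=1$. For a cell $B_k$ within level $z$, let $n_{kj}$ count its arm $j$ patients, and put
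$$E_k=n_{kj}(\hat f_k-f_k),\qquad D_k=n_k-n_{kj}/\hat\pi_{zj},\qquad h_k=1_{B_k}-1(Z=z)\,p_k/{\rm pr}(Z=z).$$
Then
$$E_k=\sqrt n\,\mathbb G_n\{1(I=j)1_{B_k}(f-f_k)\},\qquad D_k=\sqrt n\,[\mathbb G_nh_k-\hat\pi_{zj}^{-1}\mathbb G_n\{1(I=j)h_k\}].$$
The three functions here, and also $1_{B_k}-p_k$, lie in $\mathcal H_Z$ and have squared norm at most $p_k$. Divide them by $\sqrt{p_k}$, stack them over $k$, and apply Lemma S1(a). This gives
$$\sum_k\frac{|E_k|^2+D_k^2+(n_k-np_k)^2}{np_k}=O_p(K).\tag{S1}$$

The identity
$$n_k(\hat f_k-f_k)=E_k/\hat\pi_{zj}+D_k(\hat f_k-f_k)\tag{S2}$$
holds even when $n_{kj}=0$. Since $|\hat f_k-f_k|\le2$, it yields
$$np_k|\hat f_k-f_k|\le|E_k|/\hat\pi_{zj}+2|D_k|+2|n_k-np_k|.$$
Thus $\sum_knp_k|\hat f_k-f_k|^2=O_p(K)$ by (S1). By Cauchy–Schwarz, $\sum_k|D_k||\hat f_k-f_k|=O_p(K)$. Summing (S2) over $k$ proves the expansion. Its order follows from Lemma S1(a). ∎

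**Proof of Lemma S3.** Each $A_j(t)$, and the nonlinear part of each $G_{jBt}$, has the form $\int g\{\mathbf y(u)\}\,dH(u)$. Here $H(J)=P_j\{\iota1(\tilde T\in J)\}$, the two entries of $\mathbf y$ have the form $P_{j'}(\iota'Y)$, and $\iota,\iota'$ are indicators. The function $g$ and its first two derivatives are bounded as long as $y_0$ and $y_1$ exceed half their true values at $\tau$. This proves the boundedness claim.

With $D=g(\hat{\mathbf y})-g(\mathbf y)$, the remainder for such an integral is
$$\int\{D-\nabla g(\mathbf y)^\top(\hat{\mathbf y}-\mathbf y)\}\,dH+\int D\,d(\hat H-H).\tag{S3}$$
Both terms are $O(\epsilon^2)$ for laws within total variation distance $\epsilon$.

The first $d$ functionals involve $O(d)$ indicators $\iota$, among which we include the constant one. For $L\ge1$, use quantiles to partition $[0,\tau]$ into $O(L)$ intervals $J_l$, each either a single point or satisfying $\sum_jP_j(\tilde T\in J_l)\le1/L$. Pick $u_l\in J_l$ and put
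$$\Delta^2=\sum_{\iota,j,l}\Big(\big[(\hat P_j-P_j)\{\iota1(\tilde T\in J_l)\}\big]^2+L^{-1}\big[(\hat P_j-P_j)\{\iota Y(u_l)\}\big]^2\Big).$$
The stacked functions have supremum norm $O(\sqrt d)$. Lemma S2 therefore gives $\Delta^2=O_p(d/n)$ for any sequence $L=L_n$.

For intervals that are not points, let $\omega_l=\sum_j(\hat P_j+P_j)(\tilde T\in J_l)$. This bounds the oscillation on $J_l$ of every curve $P_j(\iota Y)$ and $\hat P_j(\iota Y)$. Moreover,
$$\max_l\omega_l\lesssim L^{-1}+\Delta,\qquad\sum_l\omega_l^2\lesssim L^{-1}+\Delta^2 .$$

Taking $L=n^{1/3}$ gives
$$\epsilon_n:=\max_{\iota,j}\sup_u|(\hat P_j-P_j)\{\iota Y(u)\}|\lesssim\sqrt L\,\Delta+L^{-1}=O_p(d^{1/2}n^{-1/3}).$$
In particular, all denominators stay away from zero with probability tending to one, and the first term of (S3) is $O(\epsilon_n^2)$.

For the second term take $L=n^{2/3}$. Its absolute value is at most a constant times
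$$\sum_l|D(u_l)|\,|(\hat H-H)(J_l)|+\sum_l\omega_l^2\lesssim\sqrt L\,\Delta^2+L^{-1}=O_p(dn^{-2/3}).$$
These bounds hold simultaneously for all the integrals.

The derived outcomes are sums of fixed indicators, terms $\iota g\{\mathbf y(\tilde T)\}$, and terms $\iota'\int Y\,\partial g(\mathbf y)\,dH$. The last integrands have uniformly bounded variation. Integration by parts shows that replacing $P$ by $\hat P$ changes each term by $O(\epsilon_n)$. Finally, $U$, $\theta$ and $S_t$ are smooth functions of at most four of the integrals, so Taylor's theorem transfers the bounds to them. ∎

**Proof of Lemma S4.** As in Armstrong (2022), the design cancels from the likelihood ratio. Its logarithm is the sum over patients of $\log(1+a_n/\sqrt n)+\log(1+b_n/\sqrt n)$. The squares of $a_n$ and $b_n$ are uniformly integrable, so their largest sample values are $o_p(n)$. A second-order expansion, Lemma S1(a)–(b), and $\langle a,b\rangle=0$ give the first claim.

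The density of $P_{nj}$ with respect to $P_j$ is $1+n^{-1/2}s(\cdot,j,\cdot)+o(n^{-1/2})$ in $L^1(P_j)$. By Lemma S3, the limit in the second claim is $\sum_jP_j\{\psi_j^qs(\cdot,j,\cdot)\}$. By (3), this equals $\langle\phi^q,s\rangle$. ∎

### S2.2 Proofs of Theorems

**Proof of Theorem 1.** Let $\phi=(\phi^1,\dots,\phi^d)^\top$. Define $\phi_n$ by (3) with $m_j$ replaced by the cell mean $\bar\psi_j=P_j(\psi_j\mid\mathcal B_n)$. Put $f_{zj}=1(Z=z,I=j)(\psi_j-\bar\psi_j)$. The entries of $\phi_n$ and $f_{zj}$ lie in $\mathcal H_Z$. Lemmas S2 and S3 give
$$\sqrt n\{\Psi(\hat P)-\Psi(P)\}=\mathbb G_n\phi_n+\sum_{z,j}(\hat\pi_{zj}^{-1}-\pi_j^{-1})\mathbb G_nf_{zj}+O_p(d^{3/2}n^{-1/6})=O_p(\sqrt d).\tag{S4}$$

*Step 1: the coefficients.* The matrix $V_n=E\phi_n\phi_n^\top$ is (1) with $(\hat P,\hat\psi)$ replaced by $(P,\psi)$. By Lemma S3, replacing $\hat\psi$ changes its entries by $O_p(d^{1/2}n^{-1/3})$ uniformly.

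To replace $\hat P$, expand the covariances into second moments and products of cell means. Apply Lemma S2 to $\psi_j\psi_j^\top$ and to $\psi_j$, and use $\sum_k|n_k/n-p_k|=O_p\{(K/n)^{1/2}\}$. The change in Frobenius norm is $O_p\{d(K/n)^{1/2}\}$. Hence $\hat V-V_n=O_p(d^{3/2}n^{-1/3})$ in operator norm.

Let $W=V_n+\rho\,{\rm Id}$, and define $\gamma_n$ and $\sigma_n$ from $W$ as in (2). With $\eta_n=d^{3/2}n^{-1/3}/\rho\to0$,
$$Q:=W^{-1/2}\hat WW^{-1/2}={\rm Id}+O_p(\eta_n).$$
The vector $x=W^{1/2}\gamma_n/\sigma_n$ has length one, and
$$\sigma_n^2/\hat\sigma_*^2=x^\top Q^{-1}x,\qquad W^{1/2}\hat\gamma/\hat\sigma_*=(\hat\sigma_*/\sigma_n)Q^{-1}x.$$
Consequently
$$\hat\sigma_*/\sigma_n\xrightarrow{p}1,\qquad|\gamma_n/\sigma_n|\le\rho^{-1/2},\qquad|\hat\gamma/\hat\sigma_*-\gamma_n/\sigma_n|=O_p(\eta_n\rho^{-1/2}).$$

Since $d^2/\rho=O(n^{1/5})$, both $\eta_n(d/\rho)^{1/2}$ and $d^{3/2}n^{-1/6}\rho^{-1/2}$ tend to zero. Also $\|\gamma_n^\top f_{zj}\|\le\|\gamma_n^\top\phi_n\|\le\sigma_n$. By Lemma S1(a), the middle term of (S4) is therefore $o_p(1)$ after multiplication by $\gamma_n^\top/\sigma_n$. Because the controls vanish at $P$, we obtain
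$$\frac{\sqrt n\{\hat\gamma^\top\Psi(\hat P)-\Psi^1(P)\}}{\hat\sigma_*}=\mathbb G_ng_n+o_p(1),\qquad g_n=\frac{\gamma_n^\top\phi_n}{\sigma_n}.\tag{S5}$$

*Step 2: the limit of $g_n$.* Each $\phi_n^q-\phi^q$ has the form $(I-\pi)v(X)$, so it is orthogonal to $\mathcal H_X$. For fixed $q$ it tends to zero, by martingale convergence. If $\gamma$ has first entry one, $\gamma^\top\phi-\phi_*$ lies in the closed span of $\phi^2,\phi^3,\dots$. Thus $\gamma^\top\phi_n-\phi_*$ is orthogonal to $\phi_*$, and
$$\gamma^\top W\gamma=\sigma_*^2+\|\gamma^\top\phi_n-\phi_*\|^2+\rho|\gamma|^2 .$$
The left side is minimized by $\gamma_n$, with value $\sigma_n^2$. Compare it with a fixed, finitely supported $\gamma$ for which $\gamma^\top\phi$ is arbitrarily close to $\phi_*$. This shows that $\sigma_n\to\sigma_*$ and $\|\gamma_n^\top\phi_n-\phi_*\|\to0$.

If $\sigma_*>0$, Lemma S1(a) now turns the right side of (S5) into
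$$\mathbb G_n\phi_*/\sigma_*+o_p(1).\tag{S6}$$

*Step 3: conclusions.* Part (a) and the first claim of (b) follow from Lemma S1(c).

For the second claim of (b), note that (S5) did not use $\sigma_*>0$. We have $g_n\in\mathcal H_Z$, $\|g_n\|\le1$ and $\|g_n\|_\infty\lesssim(d/\rho)^{1/2}=o(\sqrt n)$. Under (D), the observations are independent given all $(Z_i,I_i)$. The conditional variance of $\mathbb G_n\{g_n-E(g_n\mid Z)\}$ is $\|g_n-E(g_n\mid Z)\|^2+o_p(1)$. The Lindeberg argument of Lemma S1(c), with $Z$ in place of $X$, shows that every subsequential limit of $\mathbb G_ng_n$ is centred normal with variance at most one.

For (c), combine (S6), Lemmas S1(c) and S4, and Le Cam's third lemma. Under any local alternative the limit is $N(\langle\phi_*,s\rangle/\sigma_*,1)$. In $\mathcal A(c)$, Lemma S4 gives $\langle\phi^1,s\rangle=c$ and $\langle\phi^q,s\rangle=0$ for $q\ge2$. Hence $\langle\phi_*,s\rangle=c$.

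For (d), put $o_j=E(O_j\mid X)$. Then
$$\|\phi^1\|^2=\sum_j\pi_jE\,{\rm var}(O_j\mid X)+{\rm var}(\pi_1o_1-\pi_0o_0)=\sigma_{\rm L}^2-\pi_0\pi_1{\rm var}(o_0+o_1).$$
The inequalities follow by comparing projections on nested subspaces. ∎

**Proof of Theorem 2.** (a) Take the scores $\pm c\phi_*/\sigma_*^2\in\mathcal H_X$. Truncating their components $a$ and $b$ at $\pm n^{1/8}$ and recentring, conditionally on $(X,I)$ for $b$, gives local alternatives $P_n^\pm$. They belong to $\mathcal A(\pm c)$ by Lemma S4.

With $\kappa=c/\sigma_*$, Lemma S4 and (S6) show that the average of the two likelihood ratios is
$$L_n=e^{-\kappa^2/2}\cosh(\kappa\mathcal T_*)+o_p(1).$$
Both $L_n$ and its limit have mean one, so $L_n$ is uniformly integrable. Put $\chi_n^*=1(|\mathcal T_*|>z_{\alpha/2})$ and $k=e^{-\kappa^2/2}\cosh(\kappa z_{\alpha/2})$. For any test $\chi_n$,
$$E\{(\chi_n^*-\chi_n)L_n\}=E\{|\chi_n^*-\chi_n|\,|L_n-k|\}+k(\alpha-E\chi_n)+o(1).$$
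This proves the bound. The limit of $L_n$ has no atom at $k$, so attaining the bound forces $E|\chi_n^*-\chi_n|\to0$. Contiguity extends this to every local alternative.

(b) We prove that any $s$ in the closed span of the $\phi^q$ that is orthogonal to the censoring controls' $\phi^q$ is the score of an alternative satisfying (C). This is a form of the tangent space decomposition of Robins and Rotnitzky (1992). Fix an arm $j$, put $s_j=s(\cdot,j,\cdot)$, and otherwise omit $j$.

For bounded nonrandom $v$ and $t<\tau$, the variable
$$\xi=v(C)1(C\le t)-\int_{[0,t]}1(C\ge w)v(w)\,d\Lambda^c(w)$$
is bounded and centred. Multiply the law of $C$ by $1+\xi/\sqrt n$. The score in arm $j$ is $E(\xi\mid X,R)=\int_{[0,t]}v\,dM^c$. This perturbation preserves (C) and both failure hazards, so it changes neither the target nor any control. By Lemma S4 its score is orthogonal to every $\phi^q$, and hence to $s$.

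Take $v=e_{jB}$ and add the orthogonality relation for $G_{jBt}$. By right continuity,
$$P_j\{s_j1_BM^c(t)\}=0\quad\text{for every cell }B\text{ and every }t<\tau.\tag{S7}$$

Let $u(X,T)$ be the value that $s_j$ would take in the absence of censoring. It is square integrable because ${\rm pr}(C\ge\tau)>0$. The function $f=s_j-E(u\mid X,R)$ vanishes unless censoring is observed before $\tau$. It also satisfies (S7), since $E\{M^c(t)\mid X,T\}=0$.

Hence the signed measure $\mu(J)=P_j\{f1_B1(\tilde T\in J)\}$ obeys $\mu(dt)=\mu[t,\tau)\,d\Lambda^c(t)$. The solution of this Volterra equation is
$$\mu[t,\tau)=\mu[0,\tau)\,{\rm pr}(C\ge t).$$
Letting $t\uparrow\tau$ gives $\mu=0$. The cells are nested and generate the Borel sets, so $f=0$.

Thus $s_j=E(u\mid X,R)$, and $E(u\mid X)=a$ is the same in both arms. Obtain $a_n$ and $u_{nj}$ by truncating $a$ and $u-a$ at $\pm n^{1/8}$ and recentring, conditionally on $X$ for $u_{nj}$. Multiply the law of $X$ by $1+a_n/\sqrt n$ and the conditional law of $T_j$ by $1+u_{nj}/\sqrt n$. Leave censoring unchanged. This alternative satisfies (C) and has score $s$.

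(c) Start from the alternatives built in (b). Let $\nu_j$ and $\nu_{nj}$ be the laws of $T_j\wedge\tau$ under $P$ and $P_n$. Then $d\nu_{nj}/d\nu_j=1+k_{nj}/\sqrt n$, where $k_{nj}$ converges in $L^2(\nu_j)$ and $\|k_{nj}\|_\infty=O(n^{1/8})$. The hazard in arm $j$ is therefore multiplied by
$$1+\ell_{nj}(t)/\sqrt n+O(n^{-3/4}),\qquad \ell_{nj}(t)=k_{nj}(t)-E(k_{nj}\mid T_j\ge t),$$
and $\ell_{nj}$ has an $L^2$ limit $\ell_j$. The relations $\sqrt nS_t(P_n)\to0$ say that $\int_0^t(\ell_1-\ell_0)\,dA_0$ is proportional to $A_0(t)$. So $\ell_1-\ell_0$ equals a constant $\vartheta$ almost everywhere.

Let $\nu_n'$ be the law on $[0,\tau]$ whose hazard before $\tau$ is $\exp\{\theta(P)+\vartheta/\sqrt n\}$ times that of $\nu_{n0}$. By the last display, $d(\nu_n'-\nu_{n1})/d\nu_1$ is $o(1)$ uniformly and $o(n^{-1/2})$ in $L^2(\nu_1)$.

Let $B_0$ be the set in the hypothesis. For $x\in B_0$, add $(\nu_n'-\nu_{n1})/P_{n1}(X\in B_0)$ to the conditional law of $T_1\wedge\tau$. By the assumed domination, this changes $u_{n1}$ by $o(\sqrt n)$ uniformly and by $o(1)$ in $L^2$. For large $n$ the result is a probability law, and the score is unchanged. Its marginal is $\nu_n'$, so the hazards are exactly proportional.

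(d) Let $\phi_{\rm G}$ and $\phi_{\rm GS}$ be the two versions of $\phi_*$, and take $s=\phi_{\rm G}-\phi_{\rm GS}$. By the proof of (b), this is the score of an alternative satisfying (C). Its drift is $\langle\phi^1,s\rangle=\sigma_{\rm G}^2-\sigma_{\rm GS}^2>0$, whereas $\langle\phi_{\rm GS},s\rangle=0$. Hence $\mathcal T_*$ has limiting power $\alpha$. By (a), so does every test attaining the bound. ∎

**Proof of Theorem 3.** Let $\nu$ be the law of $R$ for a standard exponential failure time. Put $g=(\delta-\tilde T)/(1+\tau)$, so that $|g|\le1$ and $\int g\,d\nu=0$. For $|f|\le1/2$, define $P^f$ as follows: given $X=x$, $R_0$ has law $\nu$, and $R_1$ has $\nu$-density $1+f(x)g$.

Suppose $\int_0^1f=0$ and $|f|\le1/4$. Then $P^f$ satisfies $H_0$, and $P^{f\pm m/\sqrt n}$ are local alternatives with hazard ratio
$$1\pm\frac{m}{(1+\tau)\sqrt n}+O(n^{-1}).$$
Their marginal outcome laws do not depend on $f$. Under simple randomization the log-rank test therefore has a limiting power $\beta(m)$ against them that is free of $f$, and $\beta(m)\to1$ as $m\to\infty$.

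Start with $f_0=0$ and $n_0=1$. At step $m$, put $\eta=2^{-m-2}/n_{m-1}$. Choose $n=n_m>n_{m-1}$ so large that both of the following hold:

- under simple randomization, the given test has power at least $\beta(m)-1/m$ at each of $P^{f_{m-1}\pm m/\sqrt n}$;
- $\gamma:=\pi m/(\eta\sqrt n)\le\min(r_n/n,\pi_0,\pi_1)$.

Divide $[0,1]$ into equal intervals, so many that $X_1,\dots,X_n$ fall in distinct ones with probability at least $1-1/m$. On each interval let $\varepsilon(x)$ be an independent fair sign on the left half, and its negative on the right half. Then $\int\varepsilon=0$.

Given $\varepsilon$, generate outcomes from $P^{f_{m-1}+\eta\varepsilon}$. For the design, draw one fair sign $\xi$ and treat patients independently with probabilities $\pi+\xi\gamma\varepsilon(X_i)$.

When the $X_i$ lie in distinct intervals, the $\varepsilon(X_i)$ are independent fair signs. Average over them, given $\xi$ and the covariates. The pairs $(I_i,R_i)$ are then independent, with $\nu$-density $\pi_0$ in arm 0 and
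$$E_\varepsilon\big[(\pi+\xi\gamma\varepsilon)\{1+(f_{m-1}+\eta\varepsilon)g\}\big]=\pi\{1+(f_{m-1}+\xi m/\sqrt n)g\}$$
in arm 1. This is exactly their law under simple randomization and $P^{f_{m-1}+\xi m/\sqrt n}$. Hence some realization $\varepsilon_m$ gives rejection probability at least $\beta(m)-2/m$. Fix it, use the corresponding design at sample size $n_m$, and set $f_m=f_{m-1}+\eta\varepsilon_m$. At all other sample sizes use simple randomization.

The uniform limit $f=\lim f_m$ has $\int f=0$ and $|f|\le1/4$, so $P^f$ satisfies $H_0$. Also $|f-f_m|\le2^{-m}/n_m$. Replacing $f_m$ by $f$ changes the law of the sample of size $n_m$ by at most $2^{-m}$ in total variation. The type I error at $n_m$ is thus at least $\beta(m)-2/m-2^{-m}$, which tends to one. This proves (b).

Averaging over $\xi$ gives $E(I_i\mid X_1,\dots,X_n)=\pi$. Given $\xi$ and the covariates, $\sum_i(I_i-\pi)v(X_i)$ has mean at most $(r_n/n)\sum_i|v(X_i)|$ in absolute value, and variance at most $\sum_iv(X_i)^2$. It is therefore $O_p(r_n)$, which proves (a). ∎
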